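\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Linear spaces of large dimension]{Bipolynomial Hilbert functions for linear spaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlini, Catalisano and Geramita conjectured that a generic union of disjoint linear spaces in $\PP^n$ imposes the expected number of conditions on forms of every degree $d$. For large $n$ and $d\geq C(\log n)^3$ we prove this for any number of linear spaces of any dimensions up to $2n/7$. For dimensions up to $(1/2-\varepsilon)n$, where $1/2$ is the limit imposed by disjointness, we prove it in the same degrees provided that $d/n$ lies outside a compact interval of positive numbers. Here the constants and the interval depend on $\varepsilon$.
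\end{abstract}

\maketitle

\section{Introduction}

Let $HF(X,\cdot)$ and $hp(X,\cdot)$ be the Hilbert function and the Hilbert polynomial of a scheme $X\subset\PP^n$. The polynomial is usually much easier to compute, and one would like to know when it determines the function. The simplest possible relation between them is
\begin{equation}\label{bip}
HF(X,d)=\min\{hp(\PP^n,d),\,hp(X,d)\}.
\end{equation}
A Hilbert function satisfying \eqref{bip} for all $d$ is called \emph{bipolynomial}. Generic points have this property. So do generic lines in $\PP^n$, $n\geq3$, by a theorem of Hartshorne and Hirschowitz \cite{HH}. Carlini, Catalisano and Geramita \cite{CCG1} proposed the following.

\begin{quote}
{\bf Conjecture.} \emph{A generic configuration of pairwise disjoint linear spaces in $\PP^n$ has bipolynomial Hilbert function.}
\end{quote}

They proved it for one plane together with lines \cite{CCG1}, and in degree two \cite{CCG2}. For other cases involving lines and a few planes, and for a discussion of the difficulties, see \cite{AC}. Derksen \cite{De} computed the Hilbert function in degrees at least the number of components. Bounds for the regularity were obtained in \cite{CT,HHT}. The results of Blomenhofer and Casarotti \cite{BC1,BC2} on generic translates of subspaces yield \eqref{bip} when $hp(X,d)$ is far enough from $hp(\PP^n,d)$.

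In this paper we establish \eqref{bip}, with no condition on the number of components, for linear spaces whose dimension is proportional to $n$.

\begin{thm}\label{intro}
Let $X\subset\PP^n$ be a generic configuration of linear spaces, possibly of different dimensions, all of dimension at most $m$.
\begin{itemize}
\item[(i)] There are absolute constants $n_0$ and $C$ such that, if $n\geq n_0$ and $m\leq 2n/7$, then \eqref{bip} holds for all $d\geq C(\log n)^3$.
\item[(ii)] For $0<\varepsilon\leq1/4$ there are $n_0(\varepsilon)$ and $C(\varepsilon)$ such that, if $n\geq n_0(\varepsilon)$ and $m\leq(1/2-\varepsilon)n$, then \eqref{bip} holds for
\[C(\varepsilon)(\log n)^3\leq d\leq\varepsilon n\qquad\text{and for}\qquad d\geq 14^{1/\varepsilon}n.\]
\end{itemize}
\end{thm}

The proportion $1/2$ in (ii) is best possible, since two linear spaces of dimension at least $n/2$ meet. Part (i) gives the conjecture in \emph{all} degrees once $X$ has $\exp(C'(\log n)^4)$ components (Corollary \ref{alldeg}). We do not prove the whole conjecture; the remaining cases are described in Section \ref{final}.

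We use the Horace method, with two additional degenerations. The first collapses one linear space onto another. It extends the sundials of \cite{HH,CCG1} and produces embedded components of every smaller dimension. These serve as digits with which the numerical condition in a Horace step can be met exactly. The second degeneration places the linear spaces in different hyperplanes of a pencil. It is in the spirit of the differential Horace method \cite{AH}, and it replaces our problem by problems about \emph{vector-valued} forms. Once the values lie in a large enough space, the linear spaces may intersect without imposing dependent conditions, and induction on $n$ can be carried to the end. In high degrees we use instead the stationarity argument of \cite{Ne,BC1,BC2}.

Section \ref{basic} fixes notation and describes the basic specializations. Section \ref{base} treats vector-valued forms, which are the base of the induction. Section \ref{tech} deals with the residual problems arising in the proof of the main result, Theorem \ref{main}, which is given in Section \ref{general}. The last two sections contain applications and remarks.

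\section{Basic facts and notation}\label{basic}

The ground field is algebraically closed of characteristic zero. From now on dimensions are those of vector spaces. If $X\subset\PP(V)$ is the union of the linear spaces $\PP(U_i)$, then $(I_X)_d$ is the annihilator of $\sum S^dU_i\subset S^dV$. Hence $HF(X,d)=\dim\sum S^dU_i$. We set
\[w(a,e)=\binom{a+e-1}{e},\qquad \nu(a;N,e)=\frac{w(a,e)}{w(N,e)}=\prod_{i=0}^{e-1}\frac{a+i}{N+i}.\]
Thus $w(a,e)=\dim S^eU$ if $\dim U=a$, and $w(a,e)=w(a-1,e)+w(a,e-1)$. For $a\leq N$, the number $\nu(a;N,e)^{1/e}$ is nondecreasing in $e$.

Throughout, $q\geq100$ is an integer, and \emph{all ambient dimensions $N$ and degrees $e$ satisfy $N+e\leq q$}. Raising an argument of $w$ by one then multiplies it by at most $q$. Also,
\begin{equation}\label{growth}
\nu(a;N,e-1)\geq(1+1/q)\,\nu(a;N,e)\qquad\text{if } a<N.
\end{equation}

\begin{lem}\label{ineq}
Let $b,e\geq1$ and $2^ew(b,e)\leq w(N,e)$. Then $N\geq2b$, $e\leq4(N-1)$, and
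\[\frac{w(N-2,e)}{w(N,e)}\geq\frac{b-1}{b+e-1}.\]
\end{lem}

\begin{proof}
We have $b/N\leq\nu(b;N,e)^{1/e}\leq1/2$. The second claim follows from $2^e\leq w(N,e)\leq5^{N-1}(5/4)^e$.

For the third we may assume $b\geq2$. Define $x>0$ by $\prod(x+2i)=\prod(N+i)$, with $0\leq i<e$. Then $2b\leq x\leq N$. The ratios $(x+2i)/(N+i)$ increase with $i$, so the sequence $\log(x+2i)$ majorizes the sequence $\log(N+i)$. Karamata's inequality for the concave function $u\mapsto\log(1-2\exp(-u))$ gives
\[\frac{b-1}{b+e-1}\leq\frac{x-2}{x+2e-2}=\prod\Big(1-\frac2{x+2i}\Big)\leq\prod\Big(1-\frac2{N+i}\Big).\]
The last product is $w(N-2,e)/w(N,e)$.
\end{proof}

A \emph{list} is a finite family of positive integers, called its members. Members equal to $1$ are \emph{points}. The \emph{$e$-weight} of a list is the sum of $w(a,e)$ over its members. To \emph{lower} a member is to replace $a$ by $a-1$, dropping it if $a=1$.

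\begin{defn}
A \emph{system of type $(N,e,k)$} is a list of integers $a_i\leq N$ of $e$-weight $k\,w(N,e)$, in which at most $q^6$ members, all smaller than $N$, are declared \emph{confined}.

Let $\dim V=N$, let $H_0\subset V$ be a hyperplane, and let $\dim Y=k$. The system is \emph{good} if, for all vectors $y_i\in Y$ in linearly general position,
\[\sum S^eU_i\otimes y_i=S^eV\otimes Y\]
for general subspaces $U_i$ of dimension $a_i$, taken in $H_0$ for confined members and in $V$ for the others.
\end{defn}

\begin{lem}\label{points}
A system is good if $e=0$. It is also good if it consists of points, at most $k\,w(N-1,e)$ of them confined.
\end{lem}

\begin{proof}
The first case is clear. In the second, choose vectors whose $e$-th powers form a basis of $S^eV$, with $w(N-1,e)$ of them in $H_0$, and place $k$ members at each.
\end{proof}

For a hyperplane $H\subset V$ let $\partial:S^eV\to S^{e-1}V$ be contraction with an equation of $H$. Its kernel is $S^eH$. We use Castelnuovo's inequality in the following form: a subspace $E\subset S^eV$ is the whole space if $E\supset S^eH$ and $\partial E=S^{e-1}V$. In the next lemma confined members remain confined.

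\begin{lem}\label{steps}
Consider a system of type $(N,e,k)$, with $N\geq3$ and $e\geq1$.
\begin{itemize}
\item[(i)] Suppose all members are smaller than $N$. Let $I$ be a sublist containing the confined members equal to $N-1$. Suppose that $I$ is a good system of type $(N,e-1,k)$, and that lowering the members of $I$ in the original list gives a good system of type $(N-1,e,k)$. Then the original system is good.
\item[(ii)] Suppose all members are at most $N-3$. Give each member $a_i$ a \emph{level} $j_i\in\{0,\dots,e\}$. For $0\leq l\leq e$, the \emph{$l$-th slice} consists of the members of level $l$ and the lowered members of level greater than $l$. If, for each $l$, this is a good system of type $(N-2,e-l,k(l+1))$, then the original system is good.
\end{itemize}
\end{lem}

\begin{proof}
(i) Specialize the subspaces not in $I$ into a hyperplane $H\neq H_0$. For $U\not\subset H$ we have $\partial S^eU=S^{e-1}U$ and $S^eU\supset S^e(U\cap H)$. Now apply Castelnuovo's inequality, tensored with $Y$.

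(ii) Write $V=K\oplus Z$ with $\dim Z=2$ and $Z\subset H_0$. Choose general $p_i\in Z$. For each $l$, the vectors $p_i^l\otimes y_i\in S^lZ\otimes Y$ are in linearly general position. Indeed, any $k(l+1)$ or fewer of them become independent when the $p_i$ are specialized to $l+1$ pairwise independent vectors, each used at most $k$ times.

Choose general subspaces $W_i=W_i'\oplus\langle u_i\rangle$ of dimension $a_i$ in $K$, or in $K\cap H_0$ for confined members. Set
\[U_i(t)=W_i'\oplus\langle u_i+t^{-2j_i}p_i\rangle.\]
Apply the automorphism of $S^eV=\bigoplus_l S^{e-l}K\otimes S^lZ$ which multiplies the $l$-th summand by $t^{l^2}$. For $F\in S^{e-c}W_i'$, the element $F\cdot(u_i+t^{-2j_i}p_i)^c$ becomes
\[\sum_{l=0}^c\binom cl t^{l^2-2j_il}\,Fu_i^{c-l}\otimes p_i^l.\]
The exponent of $t$ has its unique minimum at $l=\min\{c,j_i\}$. After rescaling these elements and letting $t\to0$, we obtain the spaces
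\[S^{e-j_i}W_i\otimes p_i^{j_i}\qquad\text{and}\qquad S^{e-l}W_i'\otimes p_i^l\quad(l<j_i).\]
Tensored with the $y_i$, these span $S^eV\otimes Y$, because the slices are good. We conclude by semicontinuity.
\end{proof}

To apply this lemma we must find sublists of a prescribed weight.

\begin{defn}
A list is \emph{$T$-rich} if there is an $M\geq1$ such that each $j$ with $1\leq j<M$ occurs at least $T$ times, and at most $q^6$ members exceed $M$.
\end{defn}

Adding points preserves richness.

\begin{lem}\label{select}
Let $\cA$ be a $T$-rich list, $q\leq T\leq q^2$, with largest member $A$, and let $A+f\leq q$. Let $\Theta$ be an integer between $3q^6w(A,f)$ and the $f$-weight of $\cA$. Then there are a sublist $I$ of $f$-weight $\Theta$ and an integer $\tau$ with $1\leq\tau\leq A$ such that:
\begin{itemize}
\item[(i)] $I$ contains all members greater than $\tau$ and at most $q^3$ members smaller than $\tau$;
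\item[(ii)] both $I$ and the list obtained from $\cA$ by lowering the members of $I$ are $(T-q)$-rich.
\end{itemize}
We may also require $I$ to contain up to $q^6$ prescribed members equal to $A$.
\end{lem}

\begin{proof}
Put into $I$ the prescribed members, all members greater than $M$, and $T-q$ members equal to $j$ for each $j\leq M$ (all of them, if there are fewer). These are at most $3q^6$ members. Go through the others in decreasing order, adding each one that does not make the weight exceed $\Theta$. If none is rejected, the weight is $\Theta$ and we take $\tau=1$.

Otherwise let $\tau\leq M$ be the first rejected value. After a rejection at $j\geq2$, the deficit is less than $w(j,f)\leq(f+1)w(j-1,f)$. At least $q>f$ members equal to $j-1$ are available, so at most $f$ are added and one is rejected. Eventually a point is rejected, and the deficit is zero. This also proves (i).

The list $I$ is rich with the same $M$. So is the lowered list, if $M=1$ or if $M$ occurs at least $T-q$ times in $\cA$. Otherwise every member $\geq M$ is lowered, and we use $M-1$.
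\end{proof}

\section{The base of the induction}\label{base}

For large $k$, a rich system is good regardless of how its subspaces intersect.

\begin{prop}\label{largek}
A $q(N+e)$-rich system of type $(N,e,k)$, with $k\geq q^9$ and all members smaller than $N$, is good.
\end{prop}

\begin{proof}
We use induction on $N+e$ under the weaker assumption
\begin{equation}\label{kbound}
k\geq(N-1)(q^7+q^3N).
\end{equation}
If $e=0$ or $N=2$, apply Lemma \ref{points}. Otherwise, by \eqref{growth}, Lemma \ref{select} applies with $f=e-1$ and $\Theta=k\,w(N,e-1)$. We prescribe that $I$ contain the confined members equal to $N-1$. By induction $I$ is good. By Lemma \ref{steps}(i) it remains to treat the lowered list, of type $(N-1,e,k)$.

If it has no member equal to $N-1$, induction applies. Suppose it has $c>0$ such members. They are unconfined, and each fills a whole copy of $S^eH$. Passing to the quotient of $Y$ by their vectors removes these members and replaces $k$ by $k'=k-c$. The other vectors remain in linearly general position, and the list remains rich. So we only need \eqref{kbound} for $N-1$ and $k'$.

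Since $c>0$, we have $\tau=N-1$. Hence the number $h$ of members of $I$ equal to $N-1$ satisfies
\[h\,w(N-1,e-1)\geq(k-q^3)\,w(N,e-1).\]
These members become $N-2$, so $k'w(N-1,e)\geq h\,w(N-2,e)$. Combining the two inequalities gives
\[\frac{k'}{N-2}\geq\frac{k-q^3}{N-1}\geq q^7+q^3(N-1).\qedhere\]
\end{proof}

\section{Some technical lemmata}\label{tech}

We shall take many traces in succession, always lowering the largest members first. The next lemma shows that no member becomes large relative to the ambient space.

\begin{lem}\label{chain}
Let $e\geq2$, $z\in\{1,2\}$ and $N_t=N-zt$. Let $\cA_0,\dots,\cA_u$ be lists, $u\leq q$, where $\cA_t$ has $e$-weight at most $k\,w(N_t,e)$. Suppose $\nu(a;N,e)\leq\nu_0$ on $\cA_0$, and let $Q$ satisfy $4q^2Q\nu_0\leq k$. Suppose that for $t<u$ there are integers $\tau_t\geq1$ and $\Theta_t\geq k\,w(N_t,e-1)$ with the following properties.
\begin{itemize}
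\item[(a)] The list $\cA_{t+1}$ arises by lowering some members of $\cA_t$, including all those greater than $\tau_t$, then deleting some members and adding some points. At most $Q$ members are deleted, or lowered from a value smaller than $\tau_t$.
\item[(b)] In $\cA_t$, the members $>\tau_t$ have $(e-1)$-weight at most $\Theta_t$, and the members $\geq\tau_t$ have $(e-1)$-weight at least $(1-q^{-3})\Theta_t$.
\item[(c)] For every member $a$ of $\cA_t$,
\[\frac{w(N_{t+1},e)}{w(N_t,e)}\geq\frac{a-1}{a+e-1},\qquad \frac{\Theta_{t+1}}{\Theta_t}\geq\frac a{a+e-1}\quad(\text{if }t+1<u).\]
\end{itemize}
Then $\nu(a;N_u,e)\leq4q^2\nu_0$ for every member $a\geq2$ of $\cA_u$.
\end{lem}

\begin{proof}
Lowering $a$ multiplies its $(e-1)$-weight by
\[\frac{a-1}{a+e-2}\leq(1-q^{-2})\frac a{a+e-1}.\]
Thus the members of $\cA_{t+1}$ exceeding $\tau_t$ have $(e-1)$-weight at most $(1-q^{-2})\Theta_{t+1}$. By (b), $\tau_{t+1}\leq\tau_t$.

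Each member of $\cA_0$ has $(e-1)$-weight at most $q\nu_0w(N,e-1)$. So at least $k/(2q\nu_0)$ members are $\geq\tau_0$. At least $k/(4q\nu_0)$ of these are never among the exceptions in (a). If $\tau_t\geq2$, they are therefore still present in $\cA_{t+1}$, with values $\geq\tau_t-1$. The bound on the $e$-weight gives $\nu(\tau_t-1;N_{t+1},e)\leq4q\nu_0$, and hence $\nu(\tau_t;N_{t+1},e)\leq4q^2\nu_0$.

This bounds the members $\geq2$ which are not lowered at step $t$. For lowered members $\nu$ does not increase, by (c). The result follows by induction on $t$.
\end{proof}

We now use the pencil specialization to reach Proposition \ref{largek}. Fix $\varepsilon>0$ and set $\beta=1/(2+\varepsilon)$ and $L=\lceil9\log_2q\rceil$. Let $\gamma$ and $e_0\geq\gamma$ be the least integers with
\[(5/4)^{\gamma-1}\geq q^{20},\qquad(2\beta)^{e_0}\leq q^{-10L-40}.\]
Put $e_g=e_0+2g\gamma$. Then $e_L=O_\varepsilon((\log q)^2)$.

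\begin{prop}\label{pencil}
Let $0\leq g\leq L$, $2^gk\geq q^9$ and $e\geq e_g$. Suppose a system of type $(N,e,k)$ consists of a $q(N+e)$-rich list and $w(N,e_g-\gamma)$ further unconfined points, called marked. If every member satisfies
\[\nu(a;N,e)\leq\nu_0:=q^{10(L+1-g)}\beta^e,\]
then the system is good.
\end{prop}

\begin{proof}
We use induction on $g$. Since $\nu_0\leq q^{-20}$, all members are smaller than $N$. By Proposition \ref{largek} we may assume $k<q^9$, so that $g\geq1$.

We apply Lemma \ref{steps}(ii), show that the slices with $l\geq1$ are good, and repeat with the $0$-th slice until only points remain. Write $N$ for the current ambient dimension and $A\geq2$ for the largest member. At each stage the system will have the form described in the statement, except that the bound on $\nu$ is weakened to
\begin{equation}\label{inv}
\nu(A;N,e)\leq4q^2\nu_0.
\end{equation}
For $e_0\leq f\leq e$, the monotonicity of $\nu^{1/f}$ then gives
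\begin{equation}\label{small}
\nu(A;N,f)\leq4q^{2+10(L+1-g)}\beta^f\leq q^{-20}2^{-f}.
\end{equation}
So Lemma \ref{ineq} applies in these degrees with $b=A+1$, for both $N$ and $N-1$. In particular $A\leq N-3$ and $e\leq4(N-1)$. The latter inequality implies $w(N,f+1)\geq\frac54w(N,f)$ for $f<e$, and so
\begin{equation}\label{gap}
w(N,f-\gamma)\leq q^{-20}w(N,f-1)\qquad(\gamma\leq f\leq e).
\end{equation}

\smallskip\noindent\emph{Levels of the marked points.}
Let $\lambda=e-e_{g-1}$. We assign
\begin{itemize}
\item $w(N-2,e_g-\gamma)$ marked points to level $0$;
\item $w(N-2,e_{g-1}-\gamma)$ to each level $1,\dots,\lambda$;
\item $k(l+1)\,w(N-2,e-l)$ to each level $l>\lambda$.
\end{itemize}
There are enough of them, since by \eqref{gap} the positive levels need at most
\[q^{11}w(N,e_{g-1})\leq w(N,e_g-\gamma-1)\leq w(N,e_g-\gamma)-w(N-2,e_g-\gamma).\]
Unmark the unused points and add them to the rich list. Call the resulting list $I_0$, and let $\mu_l$ be the number of marked points of level at least $l$.

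\smallskip\noindent\emph{Levels of the other members.}
With $f=e-l$, put
\[B_l=\sum_{j=l}^e(j+1)\,w(N-2,e-j)=w(N,f)+l\,w(N-1,f).\]
For $l<\lambda$, Lemma \ref{ineq} gives
\begin{equation}\label{tail}
B_{l+1}=w(N,f)-w(N-2,f)+l\,w(N-1,f-1)\leq\frac f{A+f}B_l.
\end{equation}
We construct $I_0\supset I_1\supset\dots\supset I_\lambda$ such that $I_l$ is $q(N+e-l)$-rich and has $(e-l)$-weight $kB_l-\mu_l$. Given $I_l$ with $l<\lambda$, apply Lemma \ref{select} in degree $f-1$ with target $kB_{l+1}-\mu_{l+1}$. This target is at least $w(N-2,f-1)$, which by \eqref{small} is at least $q^{18}w(A,f-1)$. On the other hand, by \eqref{tail} the $(f-1)$-weight of $I_l$ is at least
\[\frac f{A+f-1}(kB_l-\mu_l)\geq(1+1/q)\,kB_{l+1}-\mu_l\geq kB_{l+1}-\mu_{l+1}.\]
Here we used $\mu_l-\mu_{l+1}\leq w(N,f-\gamma)\leq q^{-20}B_{l+1}$. So the lemma applies. The level of a member of $I_0$ is the last $l$ for which it belongs to $I_l$.

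\smallskip\noindent\emph{The slices.}
By construction the $l$-th slice has $(e-l)$-weight $k(B_l-B_{l+1})$, as required. For $l>\lambda$ it consists of unconfined points and is good. For $l\leq\lambda$, Lemma \ref{select}(ii) shows that it consists of a $q(N-2+e-l)$-rich list and the assigned marked points. If $1\leq l\leq\lambda$, then $2^{g-1}k(l+1)\geq q^9$, and \eqref{small} gives
\[\nu(A;N-2,e-l)\leq q^{10(L+2-g)}\beta^{e-l}.\]
These slices are good by induction on $g$.

To obtain \eqref{inv} for the $0$-th slice, apply Lemma \ref{chain} to the lists $I_0$ of the stages so far. Take $z=2$, $Q=q^3$ and $\Theta_t=kB_1$, and let $\tau_t$ be the integer obtained in selecting $I_1$. Conditions (a) and (b) follow from Lemma \ref{select}(i), since $\mu_1+q^3w(A,e-1)\leq q^{-3}B_1$. As $B_1=w(N,e-1)+w(N-1,e-1)$, condition (c) follows from Lemma \ref{ineq} in degrees $e$ and $e-1$.

When only points remain, we have $w(N-1,e)\geq q^{17}$. This follows from \eqref{small} at the preceding stage, or from the hypothesis if there was no such stage. Lemma \ref{points} completes the proof.
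\end{proof}

In our application the marked points will lie in $H_0$. This is harmless, by the argument of \cite[Lemma 2.2]{CCG1}.

\begin{cor}\label{rowB}
Let $P=q^{e_L}$, $e>e_L$ and $P\beta^e\leq q^{-20}$. Suppose a system of type $(N,e,1)$ consists of a $q(N+e)$-rich list and $P$ further unconfined points, and that $\nu(a;N,e)\leq q^8\beta^e$ for all members. Then the corresponding general subspaces span $S^eV$, even when the $P$ further points are taken general in $H_0$.
\end{cor}

\begin{proof}
By Proposition \ref{pencil} with $g=L$, the system is good. So the space $W$ of forms of degree $e$ vanishing on the subspaces of the rich list has dimension $P$. It suffices to show that $W$ restricts injectively to $H_0$. For this, it suffices that no nonzero form of degree $e-1$ vanishes on the unconfined subspaces of the rich list.

By \eqref{growth}, these have $(e-1)$-weight at least $(1-q^{-11})(1+1/q)\,w(N,e-1)$. Each has $(e-1)$-weight at most $q^9\beta^ew(N,e-1)$. Take the $q^3$ largest, and let $M$ be the least of their dimensions. Replace them by general subspaces of themselves, $q^2$ of each dimension $j<M$, discarding any left over. Replace $P$ other members by general points on them.

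Apart from these $P$ points, we now have a $q^2$-rich list whose $(e-1)$-weight still exceeds $w(N,e-1)$. Lemma \ref{select} gives a $(q^2-q)$-rich sublist of $(e-1)$-weight $w(N,e-1)-P$. Together with the $P$ points it is good, by Proposition \ref{pencil}.
\end{proof}

For high degrees we need a version of the stationarity lemma of Blomenhofer and Casarotti \cite{BC1,BC2}, which builds on Nenashev \cite{Ne}. We include the proof because our module need not be irreducible.

\begin{lem}\label{station}
Let a group $G$ act linearly on a finite-dimensional space. Let $E_1,\dots,E_s$ be general members of irreducible $G$-stable families of subspaces, and let $E_0$ be a fixed subspace with $E_0\cap\sum_{i\geq1}E_i\neq0$. After adjoining at most $\dim E_0-1$ further general members of these families, $\sum_{i\geq1}E_i$ contains a nonzero $G$-submodule.
\end{lem}

\begin{proof}
Adjoin general members as long as one of them increases the dimension of $J=E_0\cap\sum_{i\geq1}E_i$. This happens at most $\dim E_0-1$ times. Now replace one $E_i$ by another general member $E_i'$ of its family. The intersections before and after lie in the one obtained using both $E_i$ and $E_i'$, and all three have the same dimension. So they coincide.

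Thus $J$ is constant on a dense open set of tuples. Intersecting finitely many translates of that set, we see that a general sum contains the $G$-span of $J$.
\end{proof}

\begin{prop}\label{rowA}
Let $\dim V=N$, $e\geq2$, and let $G\subset\GL(V)$ be the stabilizer of a hyperplane $H$. Consider general members of irreducible $G$-stable families of subspaces of $S^eV$. Suppose their dimensions add up to $w(N,e)$ and are at most $\rho$, where $\rho^2\leq q^{-5}w(N,e)$. Call a member \emph{free} if it is $S^eU$ with $U\subsetneq V$ general, and \emph{confined} if it is $S^eU$ with $U\subset H$ general. Suppose that, for some $M$,
\begin{itemize}
\item[(i)] the free members have $\dim U\leq M$, and their dimensions add up to at least $(1-q^{-4})\,w(N,e)$;
\item[(ii)] for $1\leq j<M$, at least $q\rho$ confined members have $\dim U=j$.
\end{itemize}
Then the members span $S^eV$.
\end{prop}

\begin{proof}
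For each value of $\dim U$, set aside $\rho$ free members, or all of them if there are fewer. By \eqref{growth}, the other free members have $(e-1)$-weight greater than $w(N,e-1)$. Take a minimal subfamily with this property. Its spaces $S^{e-1}U$ are dependent. By Lemma \ref{station} for $\GL(V)$, adjoining fewer than $\rho$ of the members set aside gives a family $\cG$ whose spaces $S^{e-1}U$ span $S^{e-1}V$. Hence $\cG$ spans $S^eV$ modulo $S^eH$. Its $(e-1)$-weight is at most $w(N,e-1)+\rho^2$, so by \eqref{growth} its $e$-weight is at most $(1-1/(2q))\,w(N,e)$.

Order the nonzero members as follows: first $\cG$, then those which are neither free nor confined, then the rest by decreasing $\dim U$. Suppose $E_0$ is the first one meeting the sum of its predecessors nontrivially. The codimension $c$ of that sum is the total dimension of $E_0$ and its successors.

If $E_0$ is in one of the first two groups, then $c\geq(1/(2q)-q^{-4})\,w(N,e)\geq\rho^2$. If it is in the third, with $\dim U=j\geq2$, then (ii) gives $c\geq q\rho\,w(j-1,e)\geq\rho\dim E_0$. If $j=1$, then $c\geq1$. In all cases
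\[c>\rho(\dim E_0-1).\]

Apply Lemma \ref{station}, with the group $\GL(V)$ if $E_0\in\cG$ and with $G$ otherwise. A nonzero $G$-submodule of $S^eV$ contains a highest weight vector $u^e$ with $u\in H$, and hence contains $S^eH$. So in either case, adjoining at most $\dim E_0-1$ spaces of dimension at most $\rho$ to the predecessors gives all of $S^eV$. This contradicts the bound on $c$. Hence the sum of all members is direct, and equals $S^eV$.
\end{proof}

\section{The general case}\label{general}

\begin{thm}\label{main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $X\subset\PP^n$ be a generic configuration of linear spaces of projective dimension at most $m$. Let $d\geq1$ and set
\[D=\binom{n+d}d,\qquad r=\binom{m+d}d,\qquad q=n+d+1.\]
Then $HF(X,d)=\min\{D,hp(X,d)\}$ in each of the following cases:
\begin{itemize}
\item[(A)] $D\geq q^{20}r^2$;
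\item[(B)] $D\geq(2+\varepsilon)^dr$ and $d\geq C_\varepsilon(\log q)^3$.
\end{itemize}
\end{thm}

The proof uses four kinds of subspaces of $S^dV$, which we call \emph{objects}. Each has a \emph{height} and a \emph{size}.
\begin{itemize}
\item A \emph{single} $(a)$ is $S^dU$, with $U$ general of dimension $a$. Its height is $a$ and its size is $w(a,d)$.
\item A \emph{sundial} $(a,b)$, with $b\in\{a-1,a\}$ and $b\geq1$, is $S^dU+S^dU'$. Here $U$ and $U'$ have dimensions $a$ and $b$, and are general subject to sharing a nonzero vector $p$. Its height is $a$ and its size is $w(a,d)+w(b,d)-1$. We regard $(1,1)$ as a single.
\item A \emph{pair} $(h,\Sigma)$, with $\Sigma\subset\{1,\dots,h\}$, is
\[S^dF_h+\sum_{j\in\Sigma}v_j\,S^{d-1}F_j,\]
where $F_1\subset\dots\subset F_h$ is a general flag with $\dim F_j=j$, and the $v_j\in V$ are general. Its height is $h$ and its size is $w(h,d)+\sum_{j\in\Sigma}w(j,d-1)$. The size equals the dimension if $\dim V\geq2h$.
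\item A \emph{remnant} of height $h$ is the space $E$ in a general member $(E,U)$ of an irreducible $\GL(V)$-stable family with $\dim U=h$ and $E\subset V\cdot S^{d-1}U$. Its size is $\dim E$.
\end{itemize}
Objects other than singles are \emph{composite}. An object of height $h$ has size at most $q\,w(h,d)$.

\begin{lem}\label{collide}
In proving that a collection of objects spans $S^dV$, we may replace
\begin{itemize}
\item[(i)] two singles $(h)$, $(b)$ with $h\geq b$ by the pair $(h,\{1,\dots,b\})$;
\item[(ii)] a sundial $(h,b)$ by the pair $(h,\{2,\dots,b\})$;
\item[(iii)] two singles $(a)$, $(a)$ by a sundial $(a,a)$ together with the vector $vp^{d-1}$, where $v$ is general.
\end{itemize}
Counting the last vector as $1$, these operations preserve the total size.
\end{lem}

\begin{proof}
Let $F_j=\langle u_1,\dots,u_j\rangle$ and $U=F_h$. Let $U'(t)$ be spanned by the vectors $u_i+t^{b+1-i}v_i$, $i\leq b$. If $u^\alpha\in S^dF_b$ is a monomial whose largest index is $j$, then
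\[\lim_{t\to0}\ t^{-(b+1-j)}\Big(\prod_i(u_i+t^{b+1-i}v_i)^{\alpha_i}-u^\alpha\Big)=\alpha_j\,v_j\,u^\alpha/u_j.\]
These limits span $v_jS^{d-1}F_j$, so (i) follows by semicontinuity. For (ii), take $v_1=0$. For (iii), replace the basis vector $p$ of $U'$ by $p+tv$ and let $t\to0$.
\end{proof}

Fix a hyperplane $H\subset V$. An object \emph{rests} if all its data are specialized into $H$. It then gives the same object in $S^dH$ and nothing under $\partial$. The other moves are listed below. A residual ``free $a$'' is $S^{d-1}U$ with $U\subset V$ general of dimension $a$, and ``confined $a$'' is the same with $U\subset H$.

\begin{center}\small
\begin{tabular}{l|l|l|l}
move & data put in $H$ & trace & residual\\ \hline
cut a single $(a)$ & none & $(a-1)$ & free $a$\\
cut a sundial $(a,b)$ & $U'$ & $(b,a-1)$ & free $a$\\
cut a pair, $h\notin\Sigma$ & $F_{h-1}$, all $v_j$ & $(h-1,\Sigma)$ & free $h$\\
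release $j\in\Sigma$ & all but $v_j$ & $(h,\Sigma\setminus\{j\})$ & confined $j$\\
form a sundial by (iii) & $U$, $U'$ & $(a,a)$ & confined $1$\\
cut a remnant & none & $E\cap S^dH$ & $\partial E$
\end{tabular}
\end{center}

\noindent
In the last row, $E\cap S^dH\subset H\cdot S^{d-1}(U\cap H)$ is a remnant of height $h-1$, and $\partial E$ varies in an irreducible family stable under the stabilizer of $H$. Objects of height zero are dropped.

In every move, the size of the trace and the dimension of the residual add up to the original size. The specialized data form an irreducible family which dominates both the family of traces and the family of residuals. So a collection of objects spans $S^dV$ if the general traces span $S^dH$ and the general residuals span $S^{d-1}V$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu_0=r/D$ and
\[(T,P)=(3qr,\,0)\ \text{ in case (A)},\qquad(T,P)=(q^2,\,q^{e_L})\ \text{ in case (B)}.\]
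Let $Q=3qT+2P$. In case (A) the hypothesis forces $q\geq100$ and $d\geq20$. In case (B) we have $\log P=O_\varepsilon((\log q)^3)$, so we can choose $C_\varepsilon$ to ensure $q\geq100$, $d>e_L+1$ and $P\beta^{d-1}\leq q^{-20}$. In both cases
\begin{equation}\label{Qsmall}
Q\nu_0\leq q^{-15}.
\end{equation}
Moreover $n\geq2m+1$. This follows from Lemma \ref{ineq} in case (B), and from the inequality $w(2h-1,d)\leq w(h,d)^2$ in case (A). So the components of $X$ are disjoint, and $hp(X,d)$ is the total size of the corresponding singles.

\smallskip\noindent\emph{Reduction to total size $D$.}
If $hp(X,d)\leq D$, add general points. Otherwise discard singles as long as the total size stays at least $D$. The surplus is then less than $w(a,d)\leq q\,w(a,d-1)$, where $a$ is the least remaining height. So it is a sum of at most $q^2$ numbers $w(j,d-1)$ with $j\leq a$. For each summand, replace two singles by a pair and delete $j$ from its set $\Sigma$. There are enough singles, since there are at least $1/\nu_0$ of them. In case (A) we regard these pairs as remnants. It now suffices to prove that the resulting collection, of total size $D$, spans.

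\smallskip\noindent\emph{The step.}
We pass repeatedly to a hyperplane, as long as some object has height at least $2$. Let $N$ be the current ambient dimension, so that the total size is $w(N,d)$. We shall maintain the bound
\begin{equation}\label{height}
\nu(h;N,d)\leq4q^6\nu_0\qquad\text{for every height }h\geq2\text{ that occurs}.
\end{equation}
As above, it implies $N\geq2h$, and even $N>2h$ in case (A). A step consists of the following operations.
\begin{enumerate}
\item Among the singles and sundials take the $2qT$ of greatest height, and let $M$ be the least of their heights. Turn them into pairs by Lemma \ref{collide}, using one extra single if necessary. Turn $2T$ other singles into pairs too. Among these \emph{new pairs} we can allot to each $j<M$ its own $T$ pairs with $j\in\Sigma$: those of the second group serve for $j=1$, and those of the first for $j\geq2$.
\item Take $P$ couples of singles, the two in each couple of equal height, and form sundials from them.
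\item Every other composite object makes its \emph{regular move}. A pair with $h\in\Sigma$ releases $h$, and all the others are cut.
\item For each $j<M$, let $T-q$ of the allotted pairs release $j$.
\item Cut the remaining singles in decreasing order of height, as long as the total dimension of the residuals stays at most $w(N,d-1)$. Let $\tau\leq M$ be the height of the first single that is not cut. The deficit is less than $w(\tau,d-1)$. Make it up exactly by fewer than $q$ further releases of each $j<\tau$, as in Lemma \ref{select}.
\end{enumerate}
All other objects rest. In case (A), the traces of the new pairs are henceforth regarded as remnants.

We check that this is possible. Operations (1) and (2) use at most $Q$ singles per step, so there are never more than $qQ$ composite objects. By \eqref{height}, every object has size at most
\begin{equation}\label{size}
4q^7\nu_0\,w(N,d)\leq4q^8\nu_0\,w(N,d-1).
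\end{equation}
The same bound holds for a new sundial together with its vector. By \eqref{Qsmall}, the composite objects have total size at most $q^{-5}w(N,d-1)$. It follows that there are more than $Q+q$ singles, which is enough for (1) and (2). By \eqref{growth}, the remaining singles have $(d-1)$-weight greater than $w(N,d-1)$. Hence $\tau$ exists.

\smallskip\noindent\emph{The bound \eqref{height} persists.}
Apply Lemma \ref{chain} with $z=k=1$, $e=d$ and $\Theta_t=w(N_t,d-1)$. For $t<u$, let $\cA_t$ list the heights of the singles remaining after (1) and (2) at step $t$. Let $\cA_u$ list all singles after the last step performed. Conditions (a) and (b) follow from (5) and the preceding estimates, and (c) holds because all heights are smaller than $N_t$. So singles of height at least $2$ satisfy $\nu\leq4q^2\nu_0$.

For a composite object, a step multiplies $\nu(h;N,d)$ by at most $q$, and does not increase it if the height drops. In case (A) the height drops at every step after the one in which the object is formed.

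In case (B) the height drops at least once in any two consecutive regular moves. By Lemma \ref{ineq}, $\nu$ does not increase over two such moves. An object takes part at most once in (2) and at most once in (1), and otherwise makes at most two runs of regular moves. Thus $\nu$ grows by a factor of at most $q^4$ in total. This proves \eqref{height}.

\smallskip\noindent\emph{The residuals span.}
In case (A), let $\rho$ be the largest dimension of a residual. Then $\rho\leq2r$, so $T-q\geq q\rho$. By \eqref{size},
\[\rho^2\leq8q^8r\nu_0\,w(N,d-1)\leq q^{-5}w(N,d-1).\]
The residuals of the singles are free, with $\dim U\leq M$, and have total dimension at least $(1-q^{-5})\,w(N,d-1)$. Proposition \ref{rowA} applies with $e=d-1$, the residuals of remnants being counted as neither free nor confined.

In case (B) there are no remnants, and there are at most $q^5$ pairs. Leave aside the $P$ points of $H$ produced in (2). Then only pairs contribute confined residuals, or residuals with $\dim U>M$. By (4), we have a $(q^2-q)$-rich list with at most $q^6$ confined members, and $q^2-q\geq q(N+d-1)$. All members satisfy $\nu(a;N,d-1)\leq4q^7\nu_0\leq q^8\beta^{d-1}$. Corollary \ref{rowB} applies with $e=d-1$ and $H_0=H$.

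\smallskip\noindent\emph{The last trace.}
Eventually all heights are $1$. By \eqref{height} at the preceding step, or directly if no step was made, $w(N,d)\geq1/(4q^7\nu_0)\geq q^7Q$. There are at most $qQ$ composite objects. Each has dimension equal to its size, and at most $q$. By Lemma \ref{station} for $\GL(V)$ they are independent, since otherwise $q^2Q+q^2\geq w(N,d)$. The singles are general points, and they complete a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
We take $n$ large and use the bound $r\leq x^m(1-1/x)^{-d}$, valid for all $x>1$.

(i) For $d=n$, taking $x=9/2$ gives $r\leq1.98^n$, while $D\geq4^n/(2n+1)$. Hence $D/r\geq2.01^n$ and $D/r^2\geq q^{20}$ in this degree. Since $(D/r)^{1/d}$ is nonincreasing in $d$, case (B) with $\varepsilon=0.01$ covers $C(\log n)^3\leq d\leq n$.

For $d>n$, passing from $d-1$ to $d$ multiplies $D/r^2$ by
\[\frac{d(n+d)}{(m+d)^2}\geq1+\frac n{5d},\]
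and multiplies $q^{20}$ by at most $1+40/d$. So (A) holds for all $d\geq n$.

(ii) If $d\leq\varepsilon n$, every factor of $D/r=\prod_{i=1}^d(n+i)/(m+i)$ is at least $2+2\varepsilon$, and (B) applies.

Now let $d=\lambda n$ with $\lambda\geq14^{1/\varepsilon}$, and put $\theta=1/2-\varepsilon$. Taking $x=1+\lambda/\theta$ gives $r\leq(14\lambda)^{\theta n}$. Since $D\geq\lambda^n$,
\[D/r^2\geq(\lambda^{2\varepsilon}/14)^n\geq\lambda^{\varepsilon n}\geq(3\lambda n)^{20}\geq q^{20},\]
and (A) applies.
\end{proof}

\section{Applications}

\noindent{\bf The whole Hilbert function.}
The low degrees omitted from Theorem \ref{intro}(i) cause no difficulty when there are enough components.

\begin{cor}\label{alldeg}
There is an absolute constant $C'$ with the following property. Let $n\geq n_0$, and let $X\subset\PP^n$ be a generic configuration of at least $\exp(C'(\log n)^4)$ linear spaces of projective dimension at most $2n/7$. Then $X$ has bipolynomial Hilbert function, and
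\[\operatorname{reg}I_X=1+\min\Big\{d\geq1:\ hp(X,d)\leq\binom{n+d}d\Big\}.\]
\end{cor}

\begin{proof}
Let $d_1=\lceil C(\log n)^3\rceil$. For suitable $C'$ there are at least $\binom{n+d_1}{d_1}$ components. One general point on each gives a set of general points of $\PP^n$. So both sides of \eqref{bip} equal $\binom{n+d}d$ for $d\leq d_1$. Theorem \ref{intro}(i) covers the other degrees.

For a disjoint union of linear spaces, $H^i(\mathcal I_X(j-i))=0$ when $i\geq2$ and $j\geq1$. By \eqref{bip}, for $d\geq0$ we have $H^1(\mathcal I_X(d))=0$ exactly when $hp(X,d)\leq\binom{n+d}d$. This gives the regularity.
\end{proof}

For comparison, \cite{HHT} determines the regularity of every generic equidimensional arrangement up to a factor depending on $n$ and the codimension.

\medskip\noindent{\bf Polynomial decompositions.}
Theorem \ref{main} also answers, in its range, the extension to more variables of the decomposition question in \cite[Section 6]{CCG1}.

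\begin{cor}
Suppose $n,m,d$ satisfy {\rm(A)} or {\rm(B)}. For $1\leq i\leq s$, let $l_{i,0},\dots,l_{i,m_i}$ be general linear forms in $n+1$ variables, with $m_i\leq m$. Every form of degree $d$ can be written as
\[\sum_{i=1}^sf_i(l_{i,0},\dots,l_{i,m_i}),\qquad\deg f_i=d,\]
if and only if $\sum_i\binom{m_i+d}d\geq\binom{n+d}d$.
\end{cor}

\begin{proof}
Such sums form the space $\sum S^dU_i$, where $U_i=\langle l_{i,0},\dots,l_{i,m_i}\rangle$. Its dimension is given by Theorem \ref{main}.
\end{proof}

\section{Final remarks}\label{final}

Besides small values of $n$, Theorem \ref{intro} leaves three parts of the conjecture untreated.

The first is the range of degrees below $C(\log n)^3$. There may then be too few linear spaces to produce the embedded points used in Proposition \ref{pencil}.

The second is the range $2n/7<m\leq(1/2-\varepsilon)n$ with $d$ comparable to $n$. The critical number of $m$-dimensional spaces is $D/r$. Up to the margins in Theorem \ref{main}, we need this number to exceed either $r$ or $2^d$, and in this range it can be smaller than both.

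The third consists of configurations with a component of dimension close to, or greater than, $n/2$. It includes $m$-dimensional spaces in $\PP^{2m+1}$. Proposition \ref{largek} makes no assumption of disjointness, so one possible approach to these cases is a reduction to vector-valued forms which avoids the inequality of Lemma \ref{ineq}.

\end{document}
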